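# Signs and Sizes of the Coefficients of Hilbert Class Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, as the discriminant tends to $-\infty$, almost all coefficients of a Hilbert class polynomial are nonzero and alternate in sign. We give asymptotic formulas, with power savings, for their logarithms, for the ratios of neighboring coefficients, and for the size and position of the largest coefficient.

## 1. Introduction

Let $D<0$ be a discriminant with class number $h=h(D)$. The Hilbert class polynomial
$$H_D(X)=\prod_{Q}\bigl(X-j(z_Q)\bigr)=\sum_{k=0}^{h}a_kX^k,\qquad z_Q=\frac{-b+\sqrt D}{2a},$$
is the minimal polynomial of the singular moduli of discriminant $D$. Here $Q=[a,b,c]$ runs over the classes of primitive positive definite forms of discriminant $D$. The polynomial defines a ring class field, and it is used to construct elliptic curves over finite fields. Its coefficients are famously large integers. For instance,
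$$\begin{aligned}H_{-71}(X)={}&X^7+313645809715\,X^6-3091990138604570\,X^5\\&+98394038810047812049302\,X^4-823534263439730779968091389\,X^3\\&+5138800366453976780323726329446\,X^2\\&-425319473946139603274605151187659\,X\\&+737707086760731113357714241006081263.\end{aligned}$$

Duke's theorem [9] describes how the roots of $H_D$ are distributed. Much less is known about the coefficients, apart from the outermost ones. Gross and Zagier [14] factored $a_0$. Zagier [26] related the traces $-a_{h-1}$ to modular forms, and Duke [10] proved an asymptotic formula for them conjectured by Bruinier, Jenkins, and Ono [5].

For general $k$ there are upper bounds. Enge [11] proved that $\log\max|a_k|\ll|D|^{1/2}\log^2|D|$, and refinements appear in [2, 22]. The Mahler measure of $H_D$ is known asymptotically (see Templier [23]), and this determines $\log\max|a_k|$ up to $O(h)$.

Each $a_k$ is a sum of $\binom hk$ complex numbers, and these results do not control the cancellation in that sum. They leave three basic questions open.

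1. *How many coefficients are nonzero?* Even extreme sparsity has been hard to exclude. Riffaut conjectured that $H_D$ divides no rational trinomial when $h\ge3$. Bilu, Luca, and Pizarro-Madariaga [4] proved this under GRH, and unconditionally with finitely many exceptions.
2. *How large is a typical coefficient?* The running time $|D|^{1+\varepsilon}$ of the algorithms in [2, 11, 22] is regarded as essentially optimal. This presumes that the output really has about $|D|$ digits.
3. *What are the signs?* They alternate in the example, except at the leading term. This would be automatic if all the roots were positive, but only $O(|D|^\varepsilon)$ roots are even real.

We answer these questions asymptotically. Theorem 2.1 shows that for all but $O(h/\log|D|)$ values of $k$ we have
$$\frac{a_k}{a_{k+1}}\sim j(z)<0,\qquad\text{where }\operatorname{Re}z=\tfrac12\text{ and }\frac{E_2^*(z)E_4(z)}{E_6(z)}=\frac kh .$$
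It also evaluates $\log|a_k|$. We know of no earlier result on the sign or the true size of $a_k$ when $k/h$ stays away from $0$ and $1$.

In computations the largest coefficient tends to be the constant term [11, §4]. Corollary 2.3 shows that this happens for only finitely many $D$, because the maximum is eventually attained near $k=0.0011h$.

We do not prove that every coefficient is nonzero. For about $70\%$ of fundamental discriminants, however, Theorem 2.4 leaves room for at most $\log h$ exceptions.

## 2. Statement of Results

Throughout, $D$ is a negative discriminant, not necessarily fundamental, and $|D|$ is sufficiently large in terms of a small $\varepsilon>0$. We use the bounds $|D|^{1/2-\varepsilon}\ll h\ll|D|^{1/2+\varepsilon}$. The first is Siegel's, so the results are ineffective. Implied constants depend at most on $\varepsilon$.

Write $z=x+iy$ and $q=e^{2\pi iz}$. Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$, let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, and put $E_2^*=E_2-\frac3{\pi y}$. Define $U:\mathbb C\to\mathbb R$ and the modular invariant function $S$ by
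$$U(j(z))=-\log\bigl(y^6|\Delta(z)|\bigr),\qquad S(z)=\frac{E_2^*(z)E_4(z)}{E_6(z)} .$$

On the ray $z=\frac12+iy$, $y>\frac{\sqrt3}2$, the function $j$ decreases from $0$ to $-\infty$. By Proposition 3.2 below, $S$ increases from $0$ to $1$ there. For $0<t<1$, let $\tau(t)$ be the point of the ray with $S(\tau(t))=t$, and set
$$\rho(t)=\log|j(\tau(t))|,\qquad \Psi(t)=U\bigl(j(\tau(t))\bigr)-t\rho(t).$$

The arithmetic of $D$ enters through
$$\lambda_D=\frac1h\sum_QU(j(z_Q))+\gamma_0-6,\qquad\gamma_0=12\Bigl(\gamma-\log2-\frac{\zeta'}{\zeta}(2)\Bigr),$$
where $\gamma$ is Euler's constant. We always have $\lambda_D\gg\log|D|$ (Theorem 3.1). For fundamental $D$, Kronecker's limit formula gives
$$\lambda_D=3\log|D|+6\frac{L'}{L}(1,\chi_D)+6\gamma-6\log2-12\frac{\zeta'}{\zeta}(2)-6.\tag{2.1}$$

**Theorem 2.1.** *For all but $O(h/\log|D|)$ integers $0<k<h$ we have $a_ka_{k+1}<0$,*
$$\frac{a_k}{a_{k+1}}=j\bigl(\tau(k/h)\bigr)\Bigl(1+O\bigl(|D|^{-\frac1{24}+\varepsilon}\bigr)\Bigr),$$
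*and*
$$\log|a_k|=h\lambda_D+h\Psi(k/h)+O\bigl(|D|^{\frac5{12}+\varepsilon}\bigr).$$

The size of the exceptional set is dictated by the indices close to $h$. Away from the ends we save a power of $|D|$ in the number of exceptions as well. For $R\ge1$ let
$$\mathcal I_R=\{k\in\mathbb Z:0<k<h,\ |\rho(k/h)|\le R\}.$$

**Theorem 2.2.** *Let $1\le R\le\frac1{50}\log|D|$. Every $k\in\mathcal I_R$ satisfies*
$$\log|a_k|\le h\lambda_D+h\Psi(k/h)+|D|^{\frac5{12}+\varepsilon}.\tag{2.2}$$
*There is a subset $\mathcal I_R'$, omitting $O(e^{2R}|D|^{\frac{11}{24}+\varepsilon})$ elements of $\mathcal I_R$, on which $a_ka_{k+1}<0$ and*
$$\log|a_k|=h\lambda_D+h\Psi(k/h)+O\bigl(e^{2R}|D|^{\frac5{12}+\varepsilon}\bigr).\tag{2.3}$$
*Moreover,*
$$\sum_{k\in\mathcal I_R'}\left|\log\frac{a_k}{j(\tau(k/h))\,a_{k+1}}\right|\ll e^{2R}|D|^{\frac{11}{24}+\varepsilon}.\tag{2.4}$$

*Remark.* For fundamental $D$, the Lindelöf hypothesis for the $L$-functions in Lemma 4.1 would improve the exponents $\frac5{12}$, $\frac{11}{24}$, $-\frac1{24}$ to $\frac14$, $\frac38$, $-\frac18$.

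We also obtain the height and the total length of $H_D$. Define $t_0\in(0,1)$ by $j(\tau(t_0))=-1$. Numerically, $t_0=0.0011\ldots$ and $U(-1)=6.20\ldots$.

**Corollary 2.3.** *We have*
$$\log\max_k|a_k|=h\bigl(\lambda_D+U(-1)\bigr)+O\bigl(|D|^{\frac5{12}+\varepsilon}\bigr),$$
*and any $k$ attaining the maximum satisfies $k=t_0h+O(|D|^{\frac{11}{24}+\varepsilon})$. Furthermore,*
$$\sum_{k=0}^h\log^+|a_k|=\Bigl(1+O\Bigl(\frac1{\log|D|}\Bigr)\Bigr)h^2\lambda_D .$$

In particular, writing down $H_D$ requires $\gg|D|^{1-\varepsilon}$ digits.

Under a congruence condition on $D$ we can say much more about nonvanishing.

**Theorem 2.4.** *Suppose that $\left(\frac Dp\right)=-1$ for some $p\in\{7,13\}$. Then at most $\log h$ coefficients of $H_D$ vanish. None vanish if, in addition, $p^{i+1}\nmid h-i$ for all $0\le i<h$.*

The proof of Theorem 2.2 has three steps. First, Young's hybrid cubic moment bound [25] controls Weyl sums uniformly in the spectral parameter, and this lets us compare $\frac1h\log|H_D|$ with $\lambda_D+U$. Second, on each circle about the origin, $U$ has a unique and nondegenerate maximum, which lies on the negative axis. Third, these two facts show that the numbers $(-1)^ka_k$ are interpolated by entire functions with few zeros. Theorem 2.4 has a separate $p$-adic proof, given in Appendix A.

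Some of these ideas have precedents elsewhere. The function $\Psi$ is a Legendre transform of $U$, and for real-rooted polynomials this relation between coefficients and potentials is developed by Jalowy, Kabluchko, and Marynych [17]. Bergweiler and Eremenko [3] showed that potentials maximized along a ray characterize the limiting zero distributions of polynomials with positive coefficients. Our third step is a quantitative partial converse. Counting sign changes through an interpolating entire function is a classical device from the study of Fabry's theorem; see [12].

## 3. From coefficients to values on circles

Put
$$u(\rho,\theta)=U(-e^{\rho+i\theta}),\qquad u(\rho)=u(\rho,0).$$
The next two results are proved in Sections 4 and 5, respectively.

**Theorem 3.1.** *Let $\mathcal E=|D|^{\frac5{12}+\varepsilon}$. For $|\rho|\le\frac1{10}\log|D|$ we have*
$$\log|H_D(-e^{\rho+i\theta})|\le h\lambda_D+hu(\rho,\theta)+\mathcal E\qquad(\theta\in\mathbb R),\tag{3.1}$$
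$$\max_\theta\log|H_D(-e^{\rho+i\theta})|\ge h\lambda_D+hu(\rho)-\mathcal E.\tag{3.2}$$
*Also, $\lambda_D\ge\frac67\log|D|-O(1)$.*

**Proposition 3.2.** *There are absolute constants $0<c\le1\le C$ such that for all real $\rho$ and all $|\theta|\le\pi$,*
$$u(\rho,\theta)\le u(\rho)-ce^{-2|\rho|}\theta^2,\qquad ce^{-2|\rho|}\le u''(\rho)\le C.\tag{3.3}$$
*If $j(z)=-e^\rho$ then $u'(\rho)=S(z)$. The function $u'$ maps $\mathbb R$ onto $(0,1)$, and*
$$u'(-\rho)+1-u'(\rho)\ll\rho^{-1}\quad(\rho\ge1),\qquad\Psi(t)=6\log(1-t)+O(1).\tag{3.4}$$

Thus $t\mapsto\rho(t)$ is the inverse function of $u'$, and convexity gives
$$\Psi(t)=\min_{\rho}\bigl(u(\rho)-t\rho\bigr).\tag{3.5}$$

The following lemma passes from one large coefficient to most of its neighbors.

**Lemma 3.3.** *Let $M,N\ge2$ and $k_1\in\mathbb Z$. Let $A$ be entire and real on $\mathbb R$, with $A(k_1)\ne0$ and*
$$|A(\xi)|\le e^M|A(k_1)|\qquad\text{for }|\xi-k_1|\le16N .$$
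*After discarding $O(M)$ of the integers $k$ with $|k-k_1|\le2N$, the remaining ones satisfy*
$$A(k)A(k+1)>0,\qquad\log\left|\frac{A(k)}{A(k_1)}\right|\ge-O(M\log N),\qquad\sum_k\left|\log\frac{A(k)}{A(k+1)}\right|\ll M\log N .$$

*Proof.* Let $\xi_1,\dots,\xi_n$ be the zeros of $A$ in $|\xi-k_1|\le8N$, with multiplicity. Jensen's formula gives $n\ll M$. By Landau's lemma [24, §3.9, Lemma $\alpha$],
$$\frac{A'}{A}(\xi)=\sum_{i=1}^n\frac1{\xi-\xi_i}+O\Bigl(\frac MN\Bigr)\qquad(|\xi-k_1|\le4N).\tag{3.6}$$
The error term is holomorphic. Integrating it from $k_1$, we find in the same disc that
$$\frac{A(\xi)}{A(k_1)}=e^{O(M)}\prod_{i=1}^n\frac{\xi-\xi_i}{k_1-\xi_i}.$$

Discard the integers within distance $2$ of some $\xi_i$. If $k$ remains, then $A$ has no zero on $[k,k+1]$, so $A(k)A(k+1)>0$. At $\xi=k$ each factor of the product has modulus at least $1/(4N)$, which gives the second assertion.

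Integrating (3.6) over $[k,k+1]$ gives
$$\left|\log\frac{A(k)}{A(k+1)}\right|\le\sum_{i=1}^n\frac2{|k-\xi_i|}+O\Bigl(\frac MN\Bigr).$$
When we sum over the remaining $k$, each zero contributes $O(\log N)$. ∎

*Proof of Theorem 2.2.* Set
$$\eta=(\mathcal E/h)^{1/2}\le1,\qquad N=(C+3)h\eta,\qquad\kappa=ce^{-2R}.$$
Cauchy's inequality, (3.1), and (3.3) show that for all $k$ and all $|\rho|\le R+1$,
$$\log|a_k|\le h\lambda_D+hu(\rho)-k\rho+\mathcal E.\tag{3.7}$$
The choice $\rho=\rho(k/h)$ gives (2.2).

Fix $\rho_0\in[-R,R]$ and put $k_0=hu'(\rho_0)$. Define real numbers $b_k$ by
$$P(\theta)=e^{-h\lambda_D-hu(\rho_0)}H_D(-e^{\rho_0+i\theta})=\sum_{k=0}^hb_ke^{ik\theta}.$$
Let $k_1$ be any index maximizing $|b_k|$. By (3.2),
$$|b_{k_1}|\ge\frac{e^{-\mathcal E}}{h+1}\ge e^{-2\mathcal E}.\tag{3.8}$$
Now apply (3.7) with $\rho=\rho_0+\eta\operatorname{sgn}(k-k_0)$. Since $u''\le C$, Taylor's formula gives
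$$\log|b_k|\le\bigl(1+\tfrac C2\bigr)\mathcal E-\eta|k-k_0|.$$
As $\eta N=(C+3)\mathcal E$, the right side is less than $-2\mathcal E$ when $|k-k_0|>N$. Hence
$$|k_1-k_0|\le N.\tag{3.9}$$

Consider the entire function
$$A(\xi)=\frac1{2\pi}\int_{-\pi}^{\pi}P(\theta)e^{-i\xi\theta}\,d\theta .$$
It satisfies $A(k)=b_k$, and it is real on $\mathbb R$ because $P(-\theta)=\overline{P(\theta)}$. By (3.1) and (3.3) we have $|P(\theta)|\le\exp(\mathcal E-h\kappa\theta^2)$. Therefore
$$\log|A(\xi)|\le\mathcal E+\max_\theta\bigl(\theta\operatorname{Im}\xi-h\kappa\theta^2\bigr)\le\mathcal E+\frac{(\operatorname{Im}\xi)^2}{4h\kappa}.$$
In view of (3.8), Lemma 3.3 applies with
$$M=3\mathcal E+\frac{64N^2}{h\kappa}\ll\frac{\mathcal E}{\kappa}.$$
By (3.9), its conclusion covers all $k\in\mathcal I_R$ with $|k-k_0|\le N$.

Let $k$ be such an index which is not discarded. Then
$$\frac{a_k}{a_{k+1}}=-e^{\rho_0}\frac{b_k}{b_{k+1}}<0 .$$
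Also, by (3.5), (3.8), and the lemma,
$$\log|a_k|=h\lambda_D+hu(\rho_0)-k\rho_0+\log|b_k|\ge h\lambda_D+h\Psi(k/h)-O\bigl(\kappa^{-1}\mathcal E\log|D|\bigr).$$
With (2.2), this gives (2.3).

Since $u''\ge\kappa$ on $[-R,R]$, we have $|\rho(k/h)-\rho_0|\le N/(h\kappa)$. Recall that $j(\tau(k/h))=-e^{\rho(k/h)}$. The indices under consideration therefore contribute
$$\ll M\log N+\frac{N^2}{h\kappa}\ll\kappa^{-1}\mathcal E\log|D|$$
to the sum in (2.4).

Finally, cover $\mathcal I_R$ by $O(1/\eta)$ intervals $|k-k_0|\le N$ of this kind, and let $\mathcal I_R'$ consist of the indices never discarded. Since
$$\mathcal E/\eta=(h\mathcal E)^{1/2}\ll|D|^{\frac{11}{24}+\varepsilon},$$
summing over the intervals gives both the number of exceptions and (2.4), after renaming $\varepsilon$. ∎

*Proof of Theorem 2.1.* Take $R=\varepsilon\log|D|$ with $\varepsilon\le\frac1{100}$. By (3.4), only $O(h/\log|D|)$ indices lie outside $\mathcal I_R$. By Theorem 2.2, the same is true of $\mathcal I_R'$.

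The sum in (2.4) is $O(|D|^{\frac{11}{24}+3\varepsilon})$. The number of its terms exceeding $|D|^{-\frac1{24}+5\varepsilon}$ is thus $\ll|D|^{\frac12-2\varepsilon}\ll h/\log|D|$. Remove these indices too, and rename $\varepsilon$. ∎

*Proof of Corollary 2.3.* Take $\rho_0=0$ in the proof of Theorem 2.2. Then $|b_k|$ is a fixed multiple of $|a_k|$, and $k_0=t_0h$. The first two assertions follow from (3.7) with $\rho=0$, (3.8), and (3.9).

For the last assertion, the formula for the height bounds the sum above by $(h+1)\bigl(h\lambda_D+O(h)\bigr)$. For the lower bound, sum the formula of Theorem 2.1 over the nonexceptional $k$, noting that $\sum_{0<k<h}|\Psi(k/h)|\ll h$ by (3.4). The two bounds agree to the stated accuracy because $\lambda_D\gg\log|D|$. ∎

## 4. Weyl sums and the automorphic Green's function

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ and let $\mathcal F$ be its closed standard fundamental domain. Put $d\mu=y^{-2}dx\,dy$ and $\mathcal L=y^2(\partial_x^2+\partial_y^2)$. Let $\{\phi_n\}$ be an orthonormal basis of Hecke–Maass cusp forms, with $-\mathcal L\phi_n=(\frac14+r_n^2)\phi_n$ and $r_n>0$. Write $E(z,s)$ for the nonholomorphic Eisenstein series and $e_r=E(\cdot,\frac12+ir)$.

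For $z\in\mathcal F$ and $T\ge1$ we have [16, Proposition 7.2]
$$\sum_{r_n\le T}|\phi_n(z)|^2+\int_{-T}^T|e_r(z)|^2dr\ll T^2+Ty.\tag{4.1}$$

The Weyl sums are $W_D(\phi)=\sum_Q\phi(z_Q)$. For odd fundamental discriminants, the next bound is implicit in the proof of [25, Theorem 2.1].

**Lemma 4.1.** *For $T\ge1$,*
$$\sum_{r_n\le T}|W_D(\phi_n)|^2+\int_{-T}^T|W_D(e_r)|^2dr\ll|D|^{\frac56+\varepsilon}T^{2+\varepsilon}.$$

*Proof.* Write $D=df^2$ with $d$ fundamental. If $d=-3$ or $-4$, give the single term of $W_d$ the weight $\frac13$ or $\frac12$. The Weyl sums of odd forms vanish, so we consider only even $\phi_n$.

The Waldspurger–Zhang formula and its classical analogue for Eisenstein series (see [25, (2.2), (2.3)]) give
$$|W_d(\phi_n)|^2\ll|d|^{\frac12}\frac{L(\frac12,\phi_n)L(\frac12,\phi_n\times\chi_d)}{L(1,\operatorname{sym}^2\phi_n)},\qquad|W_d(e_r)|\ll|d|^{\frac14}\left|\frac{\zeta(\frac12+ir)L(\frac12+ir,\chi_d)}{\zeta(1+2ir)}\right|.$$
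The central values are nonnegative, and $L(1,\operatorname{sym}^2\phi_n)\gg r_n^{-\varepsilon}$ by [15].

Extending work of Conrey and Iwaniec [8], Young [25, Theorem 1.1] proved that
$$\sum_{T\le r_n\le T+1}L(\tfrac12,\phi_n\times\chi_d)^3\ll(|d|T)^{1+\varepsilon}$$
for odd $d$, including $d=1$. The even case is in [1, Appendix A]. There are $O(T^2)$ forms with $r_n\le T$. Hölder's inequality with exponents $3,3,3$ now gives the cuspidal bound for $d$.

For the continuous part, use $L(\frac12+ir,\chi_d)\ll(|d|(1+|r|))^{1/6+\varepsilon}$ from [21], the same bound for $\zeta$, and $\zeta(1+2ir)^{-1}\ll(1+|r|)^\varepsilon$.

To pass from $d$ to $D$, let $\phi$ have normalized Hecke eigenvalues $\lambda_\phi(m)$. The action of Hecke operators on CM points (see [7]) gives
$$W_{df^2}(\phi)=W_d(\phi)\sum_{abm=f}\mu(a)\mu(b)\chi_d(b)\,m^{\frac12}\lambda_\phi(m),$$
where $\mu$ denotes the Möbius function. By [18] we have $\lambda_\phi(m)\ll m^{7/64+\varepsilon}$, so the last sum is $O(f^{5/6})$. ∎

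Write $\widetilde U=U\circ j$, so that $\mathcal L\widetilde U=6$. Kronecker's limit formula reads
$$2\pi E(z,s)=\frac6{s-1}+\widetilde U(z)+\gamma_0+O(s-1).\tag{4.2}$$
For fundamental $D<-4$ we have $\sum_QE(z_Q,s)=(\sqrt{|D|}/2)^s\zeta(s)L(s,\chi_D)/\zeta(2s)$. Comparing Laurent expansions at $s=1$ gives (2.1).

Now define
$$G(z)=\log|H_D(j(z))|-h\widetilde U(z)-h\lambda_D=\sum_Qg(z,z_Q),$$
where
$$g(z,w)=\log|j(z)-j(w)|-\widetilde U(z)-\widetilde U(w)-\gamma_0+6 .$$
The function $g$ is the automorphic Green's function; compare [14, Proposition 5.1]. We verify the properties we need.

**Lemma 4.2.** *The function $G$ lies in $L^2(\Gamma\backslash\mathbb H)$ and has mean zero. If $\phi$ is one of the $\phi_n$ or $e_r$, with spectral parameter $r$, then*
$$\int_{\mathcal F}G\phi\,d\mu=-\frac{2\pi W_D(\phi)}{\frac14+r^2}.$$

*Proof.* Fix $w=z_Q$, which is not an elliptic point, and write $g=g(\cdot,w)$. This function is smooth apart from a logarithmic singularity at $w$, and $\mathcal Lg=2\pi\delta_w-6$ on $\Gamma\backslash\mathbb H$. At the cusp,
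$$g=6\log y-\widetilde U(w)-\gamma_0+6+O_w(e^{-2\pi y}),\qquad\widetilde U=2\pi y-6\log y+O(e^{-2\pi y}),$$
and both expansions may be differentiated. In particular $g\in L^2$.

Let $\mathcal F_Y$ be the part of $\mathcal F$ with $y\le Y$. Let $y^s+\varphi(s)y^{1-s}$ be the constant term of $E(z,s)$. Then
$$\int_{\mathcal F_Y}E(z,s)\,d\mu=\frac{Y^{s-1}}{s-1}-\varphi(s)\frac{Y^{-s}}s .$$
It follows that $\int_{\mathcal F}e_r\,d\mu=0$. Together with (4.2), it also gives
$$\int_{\mathcal F_Y}\widetilde U\,d\mu=2\pi\log Y-\frac\pi3\gamma_0+o(1).$$

Green's identity for $g$ and $\widetilde U$ on $\mathcal F_Y$ says that
$$6\int_{\mathcal F_Y}g\,d\mu-2\pi\widetilde U(w)+6\int_{\mathcal F_Y}\widetilde U\,d\mu=2\pi\bigl(6\log Y-\widetilde U(w)-\gamma_0+6\bigr)-12\pi+o(1).$$
Hence $\int_{\mathcal F}g\,d\mu=0$.

In Green's identity for $g$ and $\phi$, the boundary term is $O_{w,\phi}(Y^{-1/2}\log Y)$. Since $\phi$ has mean zero, we obtain $-(\frac14+r^2)\int_{\mathcal F}g\phi\,d\mu=2\pi\phi(w)$. Now sum over $Q$. ∎

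*Proof of Theorem 3.1.* Put $\delta=|D|^{-1}$. Choose a smooth point-pair invariant $K\ge0$, supported on pairs at hyperbolic distance at most $\delta$, with
$$\int_{\mathbb H}K(z,z')\,d\mu(z')=1,\qquad\int_{\mathbb H}|\mathcal LK(z,z')|\,d\mu(z')\ll\delta^{-2}.$$
Spherical functions with real parameter are bounded by $1$. So the Selberg transform satisfies $\widehat K(r)\ll\min(1,(\delta r)^{-2})$ for real $r$.

By Lemma 4.2, the continuous function $K*G$ has the spectral expansion
$$(K*G)(z)=-2\pi\sum_n\frac{\widehat K(r_n)}{\frac14+r_n^2}\overline{W_D(\phi_n)}\phi_n(z)-\frac12\int_{-\infty}^\infty\frac{\widehat K(r)}{\frac14+r^2}\overline{W_D(e_r)}e_r(z)\,dr .$$
Let $z\in\mathcal F$. By Cauchy–Schwarz, (4.1), and Lemma 4.1, the parameters with $T\le1+|r|<2T$ contribute
$$\ll y^{\frac12}|D|^{\frac5{12}+\varepsilon}T^{\varepsilon}\min\bigl(1,(\delta T)^{-2}\bigr).$$
The expansion therefore converges locally uniformly, so it holds at every point. Summing dyadically and renaming $\varepsilon$, we get
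$$(K*G)(z)\ll y^{\frac12}|D|^{\frac5{12}+\varepsilon}.\tag{4.3}$$

On the hyperbolic disc of radius $\delta$ about $z$, the function $\widetilde U$ varies by $O(\delta y)$. The function $\log|H_D\circ j|$ is subharmonic, so it is at most its convolution with $K$. Hence (4.3) implies
$$\log|H_D(j(z))|\le h\lambda_D+h\widetilde U(z)+O\bigl(y^{\frac12}|D|^{\frac5{12}+\varepsilon}\bigr)\qquad(z\in\mathcal F,\ y\le|D|^{\frac12}).\tag{4.4}$$
If $\log|j(z)|\le\frac1{10}\log|D|$ then $y\ll\log|D|$. So (4.4), used with $\varepsilon/2$, gives (3.1).

To prove (3.2), put $\rho'=\rho-|D|^{-2/3}$ and choose $z\in\mathcal F$ with $j(z)=-e^{\rho'}$. Since $K$ is a probability density, (4.3) provides a point $z'$ within distance $\delta$ of $z$ at which $G(z')\ge-\mathcal E/2$.

Near $z$ we have $|j'|\ll1+|j(z)|$, so
$$\left|\frac{j(z')}{j(z)}-1\right|\ll\delta y\bigl(1+e^{-\rho'}\bigr)\ll|D|^{-\frac9{10}}\log|D|.$$
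Thus $|j(z')|\le e^\rho$. Since $0<u'<1$, we also have $h\widetilde U(z')=hu(\rho)+O(1)$. The maximum modulus principle now gives (3.2).

Finally, take $\rho=|D|^{1/7}$. As $H_D$ is monic, there is a point $z\in\mathcal F$ with $|j(z)|=e^\rho$ and $\log|H_D(j(z))|\ge h\rho$. Here $y\asymp|D|^{1/7}$ and $\widetilde U(z)=\rho-6\log y+O(1)$. The error term in (4.4) is $O(|D|^{41/84+\varepsilon})=O(h)$. It follows that $\lambda_D\ge6\log y-O(1)$, which is the last assertion. ∎

## 5. Proof of Proposition 3.2

The behavior of $U$ near the unit circle was studied in [6], in connection with the Faltings height. We need all circles at once. We obtain this from a maximum principle for Liouville's equation, in the spirit of known monotonicity theorems for hyperbolic densities (see [19]).

The function $u(\rho,\theta)$ is even and $2\pi$-periodic in $\theta$. It is smooth except where $w=-e^{\rho+i\theta}$ equals $1728$. Write $w=j(z)$ with $z\in\mathcal F$. The identities
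$$2\partial_z\widetilde U=-2\pi iE_2^*,\qquad\frac{j'}{j}=-2\pi i\frac{E_6}{E_4},\qquad E_4^3=j\Delta,\qquad E_6^2=(j-1728)\Delta$$
give
$$u_\rho-iu_\theta=S(z)\tag{5.1}$$
and, with $\nabla^2=\partial_\rho^2+\partial_\theta^2$,
$$\nabla^2u=m,\qquad m=\frac{3}{2\pi^2y^2}\left|\frac{E_4(z)}{E_6(z)}\right|^2=\frac{3}{2\pi^2}\,\frac{|w|^{2/3}}{|w-1728|}\,e^{u/3}.\tag{5.2}$$

The only zero of $E_6$ in $\mathcal F$ is a simple zero at $i$, and $E_2^*(i)=0$. So $S$ is bounded. The first expression for $m$ shows that $m\to0$ uniformly as $|\rho|\to\infty$.

Consider $V=-u_\theta$ on the strip $0<\theta<\pi$. There $|w-1728|=|e^{\rho+i\theta}+1728|$ has negative $\theta$-derivative. Differentiating (5.2) therefore gives
$$\nabla^2V-\tfrac13mV=m\,\partial_\theta\log|w-1728|<0.\tag{5.3}$$

By (5.1), $V$ is bounded. By symmetry, it vanishes continuously on the boundary of the strip, except possibly at $(\log1728,\pi)$. By (5.3), it is superharmonic wherever it is negative.

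Thus $\min(V,0)$ is a bounded superharmonic function whose boundary values are zero, apart from that point and the two ends of the strip. The Phragmén–Lindelöf principle gives $V\ge0$. At an interior zero of $V$ we would have $\nabla^2V\ge0$, contrary to (5.3). Hence $V>0$.

By Hopf's lemma [13, Lemma 3.4], the inward normal derivative of $V$ is positive at every boundary point other than $(\log1728,\pi)$. So $V/\sin\theta$ extends to a positive continuous function on the closed strip with that point removed.

Choose $R_0>\log1728$ such that $m\le9$ for $|\rho|\ge R_0$. For a small enough $c_1>0$, the function
$$B=c_1e^{-2|\rho|}\sin\theta$$
satisfies $B\le V$ on the two segments $\rho=\pm R_0$ and on the rectangle $[-R_0,R_0]\times[0,\frac\pi2]$.

On the half-strips $|\rho|>R_0$ we have
$$\nabla^2B-\tfrac13mB=\bigl(3-\tfrac13m\bigr)B\ge0 .$$
Together with (5.3), this shows that $V-B$ has no negative interior minimum there. It is nonnegative on the boundary, and its lower limit at infinity is nonnegative. Therefore $V\ge B$ on the half-strips.

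We conclude that $V\ge B$ for all $\rho$ and all $0\le\theta\le\frac\pi2$. Integrating in $\theta$, and using $V\ge0$ on $[\frac\pi2,\pi]$, gives the first inequality in (3.3). We also obtain
$$u''(\rho)=m(\rho,0)+V_\theta(\rho,0)\ge c_1e^{-2|\rho|}.$$

It remains to examine the ray $z=\frac12+iy$, $y>\frac{\sqrt3}2$, on which $u'(\rho)=S(z)$ by (5.1). There $E_6$ is bounded away from zero, so $dS/dy$ is bounded. So is $dy/d\rho=E_4/(2\pi E_6)$. Hence $u''\ll1$.

For $\rho\le1$ we have $E_4\ll|j|^{1/3}$, so
$$u'(\rho)\ll e^{\rho/3},\qquad u(\rho)\ll1 .$$
As $\rho\to\infty$, the $q$-expansions give
$$1-u'(\rho)\sim\frac3{\pi y}\sim\frac6\rho,\qquad u(\rho)=\rho-6\log\rho+O(1).$$
These estimates show that $u'$ maps $\mathbb R$ onto $(0,1)$, and they give the first part of (3.4). Substituting them into $\Psi(u'(\rho))=u(\rho)-\rho u'(\rho)$ gives the second. ∎

## Appendix A. Proof of Theorem 2.4

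In characteristics $7$ and $13$ there is a single supersingular $j$-invariant, namely $b=6$ and $b=5$, respectively. Since $\left(\frac Dp\right)=-1$, Deuring's criterion [20, Chapter 13, §4] shows that $j(z_Q)\equiv b$ modulo every prime above $p$. The ring class field is unramified at $p$, so the numbers $(j(z_Q)-b)/p$ are algebraic integers.

Let $\sigma_m\in\mathbb Z$ be their elementary symmetric functions. Then
$$H_D(X)=\sum_{m=0}^h(-p)^m\sigma_m(X-b)^{h-m}.$$
Using $\binom hm\binom{h-m}k=\binom hk\binom{h-k}m$, we obtain
$$a_k=\binom hk(-b)^{h-k}F(h-k),\qquad F(T)=\sum_{m=0}^h\Bigl(\frac pb\Bigr)^m\sigma_m\binom hm^{-1}\binom Tm\in\mathbb Q[T].$$

Among $m$ consecutive integers there are at most $\lfloor m/p^n\rfloor+1$ multiples of $p^n$. So for $1\le m\le h$,
$$v_p\binom hm\le\max_{0\le i<m}v_p(h-i)\le\frac{\log h}{\log p}.\tag{A.1}$$
Also $v_p(m!)\le m/6$. Each coefficient of the $m$-th summand of $F$ therefore has valuation at least $\frac56m-\frac{\log h}{\log7}$, which is positive for $m>\log h$.

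Hence the coefficient of $T^n$ in $F$ has positive valuation whenever $n>\log h$, while $F(0)=1$. The Newton polygon of $F$ then shows that $F$ has at most $\log h$ zeros in $\mathbb Z_p$. This proves the first assertion.

If $p^{i+1}\nmid h-i$ for all $0\le i<h$, then (A.1) gives $v_p\binom hm\le m-1$ for $m\ge1$. In that case $F(n)\equiv1\pmod p$ for every integer $n$, and no $a_k$ vanishes. ∎

## References

1. N. Andersen and W. Duke, *Modular invariants for real quadratic fields and Kloosterman sums*, Algebra Number Theory **14** (2020), 1537–1575.
2. J. Belding, R. Bröker, A. Enge, and K. Lauter, *Computing Hilbert class polynomials*, ANTS VIII, Springer, 2008; arXiv:0802.0979.
3. W. Bergweiler and A. Eremenko, *Distribution of zeros of polynomials with positive coefficients*, Ann. Acad. Sci. Fenn. Math. **40** (2015), 375–383.
4. Yu. Bilu, F. Luca, and A. Pizarro-Madariaga, *Trinomials, singular moduli and Riffaut's conjecture*, arXiv:2003.06547.
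5. J. H. Bruinier, P. Jenkins, and K. Ono, *Hilbert class polynomials and traces of singular moduli*, Math. Ann. **334** (2006), 373–393.
6. J. I. Burgos Gil, R. Menares, and J. Rivera-Letelier, *On the essential minimum of Faltings' height*, Math. Comp. **87** (2018), 2425–2459.
7. L. Clozel and E. Ullmo, *Équidistribution des points de Hecke*, in Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 193–254.
8. J. B. Conrey and H. Iwaniec, *The cubic moment of central values of automorphic L-functions*, Ann. of Math. **151** (2000), 1175–1216.
9. W. Duke, *Hyperbolic distribution problems and half-integral weight Maass forms*, Invent. Math. **92** (1988), 73–90.
10. W. Duke, *Modular functions and the uniform distribution of CM points*, Math. Ann. **334** (2006), 241–252.
11. A. Enge, *The complexity of class polynomial computation via floating point approximations*, Math. Comp. **78** (2009), 1089–1107.
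12. A. Eremenko, *Densities in Fabry's theorem*, Illinois J. Math. **52** (2008), 1277–1290.
13. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
14. B. H. Gross and D. Zagier, *On singular moduli*, J. Reine Angew. Math. **355** (1985), 191–220.
15. J. Hoffstein and P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, Ann. of Math. **140** (1994), 161–181.
16. H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.
17. J. Jalowy, Z. Kabluchko, and A. Marynych, *Zeros and exponential profiles of polynomials I*, arXiv:2504.11593.
18. H. Kim and P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, J. Amer. Math. Soc. **16** (2003), 139–183.
19. D. Kraus, O. Roth, and T. Sugawa, *Metrics with conical singularities on the sphere and sharp extensions of the theorems of Landau and Schottky*, Math. Z. **267** (2011), 851–868.
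20. S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.
21. I. Petrow and M. P. Young, *The fourth moment of Dirichlet L-functions along a coset and the Weyl bound*, Duke Math. J. **172** (2023), 1879–1960.
22. A. V. Sutherland, *Computing Hilbert class polynomials with the Chinese remainder theorem*, Math. Comp. **80** (2011), 501–538.
23. N. Templier, *A nonsplit sum of coefficients of modular forms*, Duke Math. J. **157** (2011), 109–165.
24. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford Univ. Press, 1986.
25. M. P. Young, *Weyl-type hybrid subconvexity bounds for twisted L-functions and Heegner points on shrinking sets*, J. Eur. Math. Soc. **19** (2017), 1545–1576.
26. D. Zagier, *Traces of singular moduli*, in Motives, Polylogarithms and Hodge Theory, Part I, Int. Press, 2002, 211–244.
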